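\documentclass[oneside,notitlepage,a4paper,12pt]{amsart}
\usepackage{amsfonts,amsmath,amssymb,enumerate,hyperref}
\theoremstyle{plain}
\newtheorem{master}{Master}[section]
\newtheorem{prop}[master]{Proposition}
\newtheorem{thm}[master]{Theorem}
\newtheorem{fact}[master]{Fact}
\newtheorem{lem}[master]{Lemma}
\newtheorem{question}[master]{Question}
\theoremstyle{definition}
\newtheorem{defin}[master]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[master]{Remark}
\numberwithin{equation}{section}
\newcommand{\Ur}{\mathbb{U}}
\newcommand{\Rea}{\mathbb{R}}
\newcommand{\Nat}{\mathbb{N}}
\newcommand{\Rat}{\mathbb{Q}}
\newcommand{\Int}{\mathbb{Z}}
\newcommand{\Ab}{\mathbb{A}}
\newcommand{\Iso}{\mathrm{Iso}}
\newcommand{\lev}{\mathrm{lev}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title[Universal actions of abelian and nilpotent groups]{Universal actions of abelian and nilpotent groups on metric spaces}
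\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct a continuous isometric action of an abelian Polish group on the Urysohn space which has every continuous isometric action of a second countable abelian group on a separable metric space as a subaction. The same method gives an action of $\bigoplus_\Nat\Rat/\Int$ which is universal for countable torsion abelian groups. This answers a question of Doucha, who had shown that these actions cannot in general be amalgamated.

Both results fail in every nilpotency class $c\geq 2$. In fact, there is not even a universal Polish group of class $c$.
\end{abstract}
\maketitle

\section*{Introduction}
By the work of Kat\v etov \cite{Ka} and Uspenskij \cite{Us}, every isometric action on a separable metric space extends to the Urysohn space $\Ur$, and $\Iso(\Ur)$ is a universal Polish group. It is natural to ask what is left of this when the groups are confined to a smaller class. Doucha \cite{Do} proved that Hall's group has an action on $\Ur$ containing all isometric actions of countable locally finite groups on separable metric spaces. His proof rests on amalgamating actions of finite groups.

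For abelian groups, universal \emph{groups} are known. Shkarin \cite{Sh} constructed a universal second countable abelian group, which was further studied by Niemiec \cite{Ni}, and a metrically universal one was found in \cite{Do2}. For \emph{actions} there is a new difficulty. As shown in \cite{Do}, two isometric actions of finite abelian groups need not have an abelian amalgam, since making the groups commute can shorten distances. Accordingly, the existence of a universal action of a countable torsion abelian group was posed as a question in \cite[Section 2.2]{Do}. We answer it.

\begin{thm}\label{thm_torsion}
There is an isometric action of $\bigoplus_\Nat\Rat/\Int$ on $\Ur$ such that every isometric action of a countable torsion abelian group on a separable metric space is a subaction of it.
\end{thm}

As long as the acting group is countable, the torsion assumption cannot be dropped \cite[Section 2.3]{Do}. Our main result is that a Polish acting group removes every restriction. It is an equivariant form of Shkarin's theorem.

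\begin{thm}\label{thm_Polish}
There are an abelian Polish group $\Ab$ and a continuous isometric action $\Ab\curvearrowright\Ur$ with the following property. For every continuous isometric action of a second countable abelian group $H$ on a separable metric space $Y$, there are a topological group embedding $\iota:H\to\Ab$ and an isometric embedding $\phi:Y\to\Ur$ such that $\phi(h\cdot y)=\iota(h)\cdot\phi(y)$ for all $h\in H$, $y\in Y$.
\end{thm}

The main idea is to record more than the metric. For every finite list of pairs of points $(y_l,y'_l)$ and every group element $h$, we record the infimum of $\sum_l d(y_l,h_l\cdot y_l')$ over all decompositions $h=\sum_l h_l$. We call such data a \emph{gauge}. Unlike metrics, gauges can be amalgamated. A gauge involves lists of unbounded length, but we show that it can be approximated well enough by a finitely generated one. This step extends an approximation argument for invariant metrics on $\Int^n$ from \cite{Do2}. Embedding an arbitrary object by means of Cauchy sequences of finitely generated ones is also the strategy of \cite{Do2,Do}.

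We then show that among the nilpotency classes, the abelian one is the only one where these theorems hold.

\begin{thm}\label{thm_nilaction}
Let $c\geq2$ and let $p$ be a prime. No isometric action of a nilpotent group of class at most $c$ on a separable metric space has as subactions all isometric actions of countable locally finite $p$-groups of class at most $c$ on countable metric spaces.
\end{thm}

Here the acting group may have any cardinality and carries no topology. In the topological setting, the analogue of Shkarin's theorem already fails.

\begin{thm}\label{thm_nilgroup}
Let $c\geq 2$. No second countable nilpotent group of class at most $c$ contains a topological copy of every Polish nilpotent group of class at most $c$.
\end{thm}

We do not settle the solvable case, which is stated as a question at the end.

\section{Preliminaries}
Throughout, actions are isometric and topological groups are Hausdorff. We call $H\curvearrowright Y$ a \emph{subaction} of $G\curvearrowright X$ if there are a monomorphism $\iota:H\to G$ and an isometric embedding $\phi:Y\to X$ with $\phi(h\cdot y)=\iota(h)\cdot\phi(y)$. By the next fact, it suffices to prove Theorems \ref{thm_torsion} and \ref{thm_Polish} with some separable metric space in place of $\Ur$.

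\begin{fact}[\cite{Ka,Us}]\label{fact_KU}
Every separable metric space $X$ has an isometric embedding into $\Ur$ for which there is a continuous homomorphism $\Iso(X)\to\Iso(\Ur)$ assigning to each isometry an extension of it. Both groups carry the topology of pointwise convergence.
\end{fact}

Abelian groups are written additively. A \emph{seminorm} on an abelian group $B$ is a symmetric subadditive function $\nu:B\to[0,\infty]$ with $\nu(0)=0$. It is \emph{finitely generated} if it is finite-valued and is the largest seminorm satisfying finitely many inequalities $\nu(a)\leq r$ with $r$ rational. We call the pairs $(\pm a,r)$ its generators.

Let $I$ be a nonempty set. An \emph{edge} is a pair $(i,j)\in I^2$, and it is a \emph{loop} if $i=j$. Let $M(I)$ be the additive semigroup of nonempty finite multisets of edges. For $E\in M(I)$, let $V(E)$ be the set of endpoints of its edges, and let $k(E)$ be the number of its edges that are not loops. We say that $F$ \emph{refines} $E$ if $F$ arises by replacing each edge $(i,j)$ of $E$ with the edges of a walk of positive length from $i$ to $j$. Refinement is transitive and compatible with addition. If $F$ refines $E$ and $i\in V(F)$, then $F+(i,i)$ also refines $E$.

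\begin{lem}\label{lem_suppress}
Let $J\subseteq I$. Suppose that $F_1+F_2$ refines $E\in M(J)$, where $F_2\in M(I)$ and $F_1$ is a possibly empty multiset of edges on $J$. Then there is $F_2'\in M(J)$ with $V(F_2')=V(F_2)\cap J$ such that $F_2$ refines $F_2'$ and $F_1+F_2'$ refines $E$.
\end{lem}
\begin{proof}
Cut the walks at all their visits to $J$. In a piece of length at least two, every edge has an endpoint outside $J$ and so belongs to $F_2$. Replace each such piece by the edge joining its ends.
\end{proof}

\begin{defin}
Let $B$ be an abelian group. A \emph{gauge} on $(I,B)$ is a function $D:M(I)\times B\to[0,\infty)$ such that
\begin{enumerate}[(G1)]
\item $D(E+F,b+b')\leq D(E,b)+D(F,b')$;
\item $D(E,b)\leq D(F,b)$ whenever $F$ refines $E$;
\item $D((i,i),0)=0$ for all $i\in I$.
\end{enumerate}
\end{defin}
These axioms imply
\begin{equation}\label{eq_loop}
D(E+(i,i),b)=D(E,b)\qquad\text{for }i\in V(E).
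\end{equation}

\noindent{\bf Example 1} Let an abelian group $H$ act on a pseudometric space with marked points $(y_i)_{i\in I}$. The \emph{gauge of this action} is
$$\Delta\Big(\sum_{l=1}^n(i_l,j_l),h\Big)=\inf\Big\{\sum_{l=1}^n d(y_{i_l},h_l\cdot y_{j_l}): h_1+\dots+h_n=h\Big\}.$$
Axiom (G2) follows from the triangle inequality and the invariance of $d$. When $\Delta$ is restricted to a subgroup $B\leq H$, the elements $h_l$ still range over $H$. Thus the restriction remembers the shortcuts provided by the rest of the group.\\

\noindent{\bf Example 2} A \emph{move} is a triple $(F,b,r)\in M(I)\times B\times[0,\infty)$, with \emph{label} $b$ and \emph{cost} $r$. Suppose we are given a set of moves, to which we always add the \emph{trivial moves} $((i,i),0,0)$. A \emph{derivation} of $(E,b)$ is a finite list of these moves $(F_l,b_l,r_l)$ such that $\sum F_l$ refines $E$ and $\sum b_l=b$. Its cost is $\sum r_l$. Let $D(E,b)$ be the infimum of the costs of derivations of $(E,b)$. If $D$ is finite-valued, then it is the largest gauge with $D(F,b)\leq r$ for all the given moves, and we say that they \emph{generate} $D$. A gauge is \emph{finitely generated} if it is generated by finitely many moves with rational costs.\\

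Every gauge $D$ on $(I,B)$ gives an action. Indeed,
\begin{equation}\label{eq_metric}
d((i,a),(j,b))=\max\{D((i,j),b-a),\,D((j,i),a-b)\}
\end{equation}
is a pseudometric on $I\times B$ which is invariant under translations by $B$. We denote the completion of its metric quotient by $X(D)$.

\section{Universal actions}
\subsection{Amalgamation of gauges}
We treat the torsion case and the Polish case together. The seminorms below matter only in the latter, where they make the final action continuous.

\begin{defin}
A \emph{chain} is a finite or infinite sequence $(I_n,B_n,D_n,\nu_n)$, $n=0,1,\dots$, with the following properties.
\begin{itemize}
\item $\{o\}=I_0\subseteq I_1\subseteq\dots$ are finite sets, and $0=B_0\leq B_1\leq\dots$ are finitely generated abelian groups. The \emph{level} $\lev(i)$ is the least $n$ with $i\in I_n$.
\item $D_n$ is a finitely generated gauge on $(I_n,B_n)$ and $\nu_n$ is a seminorm on $B_n$. Moreover, $D_{n+1}$ extends $D_n$ and $\nu_{n+1}$ extends $\nu_n$.
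\item Each pair $(D,\nu)=(D_n,\nu_n)$ satisfies
\begin{equation}\tag{L}\label{eq_L}
D((i,i),b)\leq 2^{\lev(i)}\nu(b)\qquad\text{for all }i,b.
\end{equation}
\end{itemize}
In a \emph{torsion chain} all $B_n$ are finite and $\nu_n(b)=\infty$ for $b\neq0$. In a \emph{normed chain} all $\nu_n$ are finitely generated.
\end{defin}

Fix one of these two kinds of chains. A finite chain has only countably many one-step extensions, up to isomorphisms fixing it. We form a countable tree $T$ whose root is the chain of length zero, and in which the children of a node represent these isomorphism classes. Every infinite chain of the given kind is then isomorphic to a branch of $T$.

Write $(I_t,B_t,D_t,\nu_t)$ for the last term of $t\in T$. We take the sets of points added at different nodes to be disjoint, and put $I=\bigcup_t I_t$. Let $A$ be the colimit of the tree of groups $(B_t)$ in the category of abelian groups. Subtrees will always contain the root. For a finite subtree $S$, let $A_S$ be the corresponding colimit. If $s$ is a leaf of $S$ with parent $s'$, then $A_S=A_{S\setminus\{s\}}\oplus_{B_{s'}}B_s$. Hence all these groups embed in $A$, and
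\begin{equation}\label{eq_leaf}
A_{S\setminus\{s\}}\cap B_s=B_{s'}.
\end{equation}

\begin{thm}\label{thm_amal}
There are a gauge $D$ on $(I,A)$ and a seminorm $\nu$ on $A$ which satisfy \eqref{eq_L} and extend $D_t$ and $\nu_t$ for every $t\in T$.
\end{thm}
\begin{proof}
Let $\nu(a)$ be the infimum of $\sum_{s\in S}\nu_s(a_s)$ over finite subtrees $S$ and decompositions $a=\sum_{s\in S}a_s$ with $a_s\in B_s$. Let $a\in B_t$, and consider such a decomposition with $t\in S$. If $s\neq t$ is a leaf of $S$, then $a_s\in B_{s'}$ by \eqref{eq_leaf}. So we can add $a_s$ to $a_{s'}$ and delete $s$ without increasing the sum. Eventually $S$ is the path from the root to $t$, and then the sum is at least $\nu_t(a)$. Thus $\nu$ extends $\nu_t$.

Let $D$ be generated by the moves
\begin{enumerate}[(a)]
\item $(F,b,D_s(F,b))$, for $s\in T$, $F\in M(I_s)$ and $b\in B_s$;
\item $((i,i),a,2^{\lev(i)}\nu(a))$, for $i\in I$ and $\nu(a)<\infty$.
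\end{enumerate}
Every edge can be routed through $o$, and every label is a sum of labels of loops at $o$ of type (a). So $D$ is finite-valued. It satisfies \eqref{eq_L}, and $D\leq D_t$ on $(I_t,B_t)$. Now fix a derivation of $(E,b)\in M(I_t)\times B_t$ with cost $r$. We must show that $r\geq D_t(E,b)$.

Let $F$ be the multiset of all edges of the derivation, and let $x\in V(F)$ have the least level. For $s\in T$, let $u(s)$ be the last common node of the paths from the root to $s$ and to $t$. We claim that
\begin{equation}\label{eq_x}
V(F)\cap I_s\neq\emptyset\ \Longrightarrow\ x\in I_{u(s)}.
\end{equation}
Write $u=u(s)$ and suppose that $y\in V(F)\cap(I_s\setminus I_u)$. Let $u'$ be the child of $u$ on the way to $s$, and let $W$ be the set of points added at $u'$ or at its descendants. Then $y\in W$ and $W\cap I_t=\emptyset$. A walk through $y$ starts in $I_t$, so it contains an edge $(z,z')$ with $z\notin W$ and $z'\in W$. This edge belongs to a move of type (a), which forces $z\in I_u$. In particular $\lev(z)<\lev(y)$. Taking $y=x$ would contradict minimality, so $x\in I_t$. We have also shown that $V(F)$ meets $I_u$ whenever it meets $I_s$. In that case $\lev(x)$ is at most the depth of $u$, and so $x\in I_u$. This proves \eqref{eq_x}.

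Fix $\delta>0$. Group the moves of type (a) by nodes. Regard each remaining loop as a loop with label zero in a node containing its vertex. Add up the labels of the moves of type (b), and decompose the sum as in the definition of $\nu$. We obtain a finite subtree $S\ni t$ and, for $s\in S$, possibly empty multisets $F_s$ of edges on $I_s$ and elements $b_s,a_s\in B_s$ such that
\begin{itemize}
\item $\sum F_s$ refines $E$ and has $x$ as a vertex, and $\sum(b_s+a_s)=b$;
\item $b_s=0$ if $F_s$ is empty, and $x\in I_{u(s)}$ otherwise;
\item $\sum D_s(F_s,b_s)+2^{\lev(x)}\sum\nu_s(a_s)\leq r+\delta$, where empty $F_s$ are omitted from the first sum.
\end{itemize}
We show that a leaf $s\neq t$ of $S$, with parent $s'$, can be deleted while keeping these properties. By \eqref{eq_leaf}, $b_s+a_s\in B_{s'}$. If $F_s$ is empty, just add $a_s$ to $a_{s'}$. Otherwise $x\in I_{u(s)}\subseteq I_{s'}$, and \eqref{eq_L} gives
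$$D_s(F_s+(x,x),b_s+a_s)\leq D_s(F_s,b_s)+2^{\lev(x)}\nu_s(a_s).$$
Apply Lemma \ref{lem_suppress} with $F_2=F_s+(x,x)$ and $J=\bigcup_{v\in S\setminus\{s\}}I_v$. It yields $F'\in M(I_{s'})$ with $x\in V(F')$ and
$$D_{s'}(F',b_s+a_s)=D_s(F',b_s+a_s)\leq D_s(F_s+(x,x),b_s+a_s).$$
Add $F'$ to $F_{s'}$ and $b_s+a_s$ to $b_{s'}$, and delete $s$. Since $u(s')=u(s)$, the three properties persist.

In the end $S$ is the path to $t$, and everything takes place in $(I_t,B_t)$. With $F^*=\sum F_s$ and $a=\sum a_s$ we get
$$r+\delta\geq D_t(F^*,b-a)+2^{\lev(x)}\nu_t(a)\geq D_t(F^*+(x,x),b)\geq D_t(E,b).$$
As $\delta$ was arbitrary, the proof is complete.
\end{proof}

\subsection{Approximation by finitely generated gauges}
In the next lemma $0\in\Nat$, and $|v|$ is the sum of the coordinates of $v\in\Nat^r$.

\begin{lem}\label{lem_Fekete}
Let $f:\Nat^r\to[0,\infty)$ be subadditive, with $f(0)=0$ and $|f(v+e)-f(v)|\leq C$ for all $v$ and all unit vectors $e$. For every $\eta>0$ there is $N$ such that every $v\neq0$ is a sum of vectors $v_l$ with $1\leq|v_l|\leq N$ and $\sum f(v_l)\leq f(v)+\eta|v|$.
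\end{lem}
\begin{proof}
Fix an integer $q$ with $(2Cr+1)/q\leq\eta/2$. By Fekete's lemma, $f^\infty(u)=\inf_m f(mu)/m$ is also the limit of this sequence. Choose $m$ with $f(mu)\leq m(f^\infty(u)+1)$ whenever $|u|\leq q$.

Given $v\neq0$, put $n=\lceil |v|/q\rceil$, and let $u$ be $v/n$ rounded down in each coordinate. Then $|u|\leq q$ and $|v-nu|\leq rn$, so $nf^\infty(u)\leq f(nu)\leq f(v)+Crn$. Write $v$ as a sum of $\lfloor n/m\rfloor$ copies of $mu$ and at most $rn+mq$ unit vectors, discarding zero summands. The values of $f$ on the summands add up to at most
$$n(f^\infty(u)+1)+C(rn+mq)\leq f(v)+\tfrac{\eta}{2}|v|+2Cr+1+Cmq.$$
This is at most $f(v)+\eta|v|$ once $|v|$ exceeds some $N_0$. Take $N=\max\{N_0,mq\}$, and use the one-term decomposition when $|v|\leq N_0$.
\end{proof}

Each finitely generated abelian group below comes with a finite symmetric generating set, and $|b|$ denotes word length.

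\begin{lem}\label{lem_approx}
Let $\Delta$ be a gauge on $(J,B)$, where $J$ is finite and $B$ is finitely generated, and let $\eta>0$. There is a finitely generated gauge $D$ with
$$\Delta(E,b)\leq D(E,b)\leq\Delta(E,b)+\eta(k(E)+|b|).$$
Likewise, for every finite-valued seminorm $\mu$ on $B$ there is a finitely generated seminorm $\nu$ with $\mu(b)\leq\nu(b)\leq\mu(b)+\eta|b|$.
\end{lem}
\begin{proof}
Fix a nonempty $V\subseteq J$ and let $\ell_V=\sum_{i\in V}(i,i)$. Consider $\Nat^r$ with one coordinate for each non-loop edge on $V$ and one for each generator of $B$. A vector $v$ determines a multiset of edges $E(v)$ and an element $b(v)\in B$. Put $f(v)=\Delta(E(v)+\ell_V,b(v))$. Then $f(0)=0$, and $f$ is subadditive by (G1) and \eqref{eq_loop}.

Every unit vector $e$ has an opposite $\bar e$, given by the reversed edge or the inverse generator. The loop $(i,i)$ is refined by $(i,i)+(i,j)+(j,i)$. Hence $f(v)\leq f(v+e+\bar e)\leq f(v+e)+f(\bar e)$, and Lemma \ref{lem_Fekete} applies. Let $N$ be the number it provides for $\eta/2$. For $1\leq|v|\leq N$, take the move with edges $E(v)+\ell_V$, label $b(v)$, and a rational cost in $[f(v),f(v)+\eta/2]$.

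Let $D$ be generated by these moves for all $V$. Clearly $D\geq\Delta$. Given $(E,b)$, let $V=V(E)$. Choose $v$ so that $E(v)$ is the non-loop part of $E$, $b(v)=b$ and $|v|=k(E)+|b|$. By \eqref{eq_loop}, $f(v)=\Delta(E,b)$. The moves corresponding to the summands $v_l$, together with trivial moves for the loops of $E$, form a derivation of $(E,b)$. Its cost is at most $f(v)+\eta|v|$.

For the last assertion, apply this to a one-point set $J$ and $\Delta(E,b)=\mu(b)$, and close the set of moves under negation of labels.
\end{proof}

The next proposition turns these approximations into exact extensions. Its hypothesis makes each later stage expensive enough to absorb the error of the preceding one.

\begin{prop}\label{prop_chain}
Let $(I_n)_{n\geq0}$ and $(B_n)_{n\geq0}$ be as in the definition of a chain. Let $\Delta$ be a gauge on $(\bigcup I_n,\bigcup B_n)$, and let $\Delta_n\geq\Delta$ be gauges on $(I_n,B_n)$. Suppose that for some $\eta_n>0$,
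$$\Delta_{n+1}(E,b)\geq\Delta_n(E,b)+\eta_n(k(E)+|b|)\qquad\text{on }M(I_n)\times B_n,$$
where $|b|$ is the word length in $B_n$.
\begin{enumerate}[(i)]
\item If all $B_n$ are finite, there is a torsion chain on these sets and groups with $\Delta\leq D_n\leq\Delta_{n+1}$.
\item Let $\mu$ be a seminorm on $\bigcup B_n$, and let $\mu_n\geq\mu$ be finite-valued seminorms on $B_n$ with $\mu_{n+1}(b)\geq\mu_n(b)+\eta_n|b|$ for $b\in B_n$. Suppose that $(\Delta,\mu)$ and all $(\Delta_n,\mu_n)$ satisfy \eqref{eq_L}. Then there is a normed chain with $\Delta\leq D_n\leq\Delta_{n+1}$ and $\mu\leq\nu_n\leq\mu_{n+1}$.
\end{enumerate}
\end{prop}
\begin{proof}
We prove (ii). For (i), omit everything that concerns the seminorms.

By Lemma \ref{lem_approx}, there are finitely generated $D_n'$ on $(I_n,B_n)$ and $\nu_n'$ on $B_n$ with $\Delta_n\leq D_n'\leq\Delta_{n+1}$ and $\mu_n\leq\nu_n'\leq\mu_{n+1}$. Let $\nu_n$ be generated by the generators of $\nu_0',\dots,\nu_n'$. Let $D_n$ be generated by the moves of $D_0',\dots,D_n'$ together with the loops $((i,i),a,2^{\lev(i)}r)$, where $i\in I_n$ and $(a,r)$ is a generator of $\nu_n$. Then \eqref{eq_L} and the upper bounds hold by construction. The lower bounds hold because every generator and every move costs at least its $\mu$-value or $\Delta$-value, respectively.

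Suppose $b\in B_n$ is written as a sum of generators of $\nu_{n+1}$. Those coming from $\nu'_{n+1}$ add up to an element $a\in B_n$, and together they cost at least $\mu_{n+1}(a)\geq\nu_n(a)$. Hence $\nu_{n+1}$ extends $\nu_n$.

Now consider a derivation of $(E,b)\in M(I_n)\times B_n$ from the moves of $D_{n+1}$. Suppose it uses a loop at a point of level $n+1$ coming from a generator of $\nu_n$. Replace it by a trivial move at that point and by the loop with the same generator at a point of $V(E)$. This does not increase the cost.

After these replacements, every move which is not a move of $D_n$ costs at least its $\Delta_{n+1}$-value. If there are such moves, let $(F_2,b_2)$ be their sum. All other labels lie in $B_n$, so $b_2\in B_n$. With $F_2'\in M(I_n)$ from Lemma \ref{lem_suppress}, these moves cost at least
$$\Delta_{n+1}(F_2,b_2)\geq\Delta_{n+1}(F_2',b_2)\geq D_n(F_2',b_2).$$
By (G1) and (G2), the whole derivation costs at least $D_n(E,b)$. Thus $D_{n+1}$ extends $D_n$.
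\end{proof}

\subsection{Proofs of the main theorems}
Put $\eps_n=2^{-n}$ and $\eta_n=\eps_n-\eps_{n+1}$. For a point $x$ of level $m\leq n$, write $e_n(x)=\eps_m-\eps_n$. Thus $e_{n+1}(x)=e_n(x)+\eta_n$.

\begin{proof}[Proof of Theorem \ref{thm_torsion}]
Apply Theorem \ref{thm_amal} to the tree of torsion chains. We obtain a countable torsion abelian group $A$ acting on the separable complete space $X=X(D)$.

Let a countable torsion abelian group $H$ act on a metric space $Y$ with a dense sequence $y_0,y_1,\dots$. Write $H$ as a union of finite groups $0=B_0\leq B_1\leq\dots$, each serving as its own generating set. Let $I_n=\{(i,m):0\leq i\leq m\leq n\}$, and put $y_x=y_i$ for $x=(i,m)$. Let $\Delta$ be the gauge of the action with these marked points.

On $I_n\times H$, give two distinct points $(x,h)$, $(x',h')$ the distance
$$d(h\cdot y_x,h'\cdot y_{x'})+e_n(x)+e_n(x').$$
This is an $H$-invariant pseudometric. Let $\Delta_n$ be its gauge for the marked points $(x,0)$, restricted to labels in $B_n$. Consider a sum in the definition of $\Delta_n(E,b)$. At least $k(E)$ of its terms are distances between distinct points, and at least one is if $b\neq0$. Each such term grows by $2\eta_n$ when we pass to $n+1$. So Proposition \ref{prop_chain}(i) applies.

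Identify the resulting chain with a branch of $T$. Then $H\leq A$. Let $x_{i,m}\in X$ be the class of $((i,m),0)$. By \eqref{eq_metric}, for $m\leq n$ and $h\in B_n$,
$$0\leq d(x_{i,m},h\cdot x_{j,n})-d(y_i,h\cdot y_j)\leq\eps_m+\eps_n.$$
Thus $x_i=\lim_n x_{i,n}$ exists, and
\begin{equation}\label{eq_limit}
d(x_i,h\cdot x_j)=d(y_i,h\cdot y_j)\qquad\text{for all }i,j,h.
\end{equation}
Taking $h=0$, we see that $y_i\mapsto x_i$ extends to an isometric embedding $\phi:Y\to X$. Letting $y_i$ approach $h\cdot y_j$ in \eqref{eq_limit} gives $\phi(h\cdot y_j)=h\cdot\phi(y_j)$. By density, $\phi$ is equivariant.

It remains to identify $A$. Let $b\in B_t$ and $q\geq1$. Choose a finite abelian group $B'=B_t+\langle a\rangle$ with $qa=b$. Add to the moves of $D_t$ the move $((o,o),a,R)$, where $R$ is a rational upper bound for $D_t((o,o),\cdot)$. If a derivation with total label in $B_t$ uses this move $j\geq1$ times, then $ja\in B_t$ and $jR\geq D_t((o,o),ja)$. So the new gauge extends $D_t$, and it defines a child of $t$. It follows that $A$ is divisible. A divisible torsion group is a direct sum of Pr\"ufer groups. Since $A$ is countable and contains every finite abelian group, $A\cong\bigoplus_\Nat\Rat/\Int$. Fact \ref{fact_KU} finishes the proof.
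\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_Polish}]
This time apply Theorem \ref{thm_amal} to the tree of normed chains. Let $X=X(D)$, and let $\Ab$ be the Hausdorff completion of $(A,\nu)$. It is an abelian Polish group. By \eqref{eq_L}, the points $z=(i,b)$ satisfy $d(z,a\cdot z)\leq2^{\lev(i)}\nu(a)$. These points are dense in $X$ and $A$ acts by isometries. Hence the action induces a continuous action of $\Ab$ on $X$.

Let $H\curvearrowright Y$ be as in the statement. Fix dense sequences $y_0,y_1,\dots$ in $Y$ and $h_1,h_2,\dots$ in $H$. By the Birkhoff--Kakutani theorem, the topology of $H$ is given by a finite-valued group norm $\|\cdot\|_0$. Put
$$c_i=\frac{2^{-i}}{1+d(y_0,y_i)},\qquad \|h\|=\|h\|_0+\sum_{i\geq0}c_i\,d(y_i,h\cdot y_i).$$
We have $d(y_i,h\cdot y_i)\leq d(y_0,h\cdot y_0)+2d(y_0,y_i)$. So the series converges, and by dominated convergence it tends to zero as $h\to0$. Thus $\|\cdot\|$ also gives the topology of $H$.

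Let $I_n=\{(i,m):0\leq m\leq n,\ c_i\geq2^{-m}\}$. These sets are finite, and $I_0=\{(0,0)\}$. Again put $y_x=y_i$ for $x=(i,m)$. Let $B_n$ be the free abelian group on the symbols $g_{j,m}$, $1\leq j\leq m\leq n$, with its standard word length. Define $\pi:\bigcup B_n\to H$ by $\pi(g_{j,m})=h_j$. Let $\mu(b)=\|\pi(b)\|$, and let $\Delta(E,b)$ be the value at $(E,\pi(b))$ of the gauge of $H\curvearrowright Y$. By the choice of $I_n$, the pair $(\Delta,\mu)$ satisfies \eqref{eq_L}.

For $b=\sum k_{j,m}g_{j,m}\in B_n$ and $E\in M(I_n)$, put
\begin{gather*}
q_n(b)=\sum(\eps_m-\eps_n)|k_{j,m}|,\qquad \mu_n(b)=\mu(b)+q_n(b),\\
\Delta_n(E,b)=\Delta(E,b)+q_n(b)+\sum_{(x,x')\in E,\ x\neq x'}(e_n(x)+e_n(x')).
\end{gather*}
A walk from $x$ to $x'\neq x$ has a non-loop edge leaving $x$ and one entering $x'$. So the last sum does not decrease under refinement, and $\Delta_n$ is a gauge. The pair $(\Delta_n,\mu_n)$ satisfies \eqref{eq_L}. On $(I_n,B_n)$ we have
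$$\mu_{n+1}(b)=\mu_n(b)+\eta_n|b|,\qquad \Delta_{n+1}(E,b)=\Delta_n(E,b)+\eta_n(2k(E)+|b|).$$
Hence Proposition \ref{prop_chain}(ii) gives a normed chain, which we identify with a branch of $T$.

Since $\nu(g_{j,n}-g_{j,n+1})\leq\eps_n+\eps_{n+1}$, the limit $g_j=\lim_n g_{j,n}$ exists in $\Ab$. Take a finite integer combination $h=\sum k_jh_j$, and put $K=\sum|k_j|$ and $b_n=\sum k_jg_{j,n}$ for large $n$. Then
$$\|h\|\leq\nu(b_n)\leq\|h\|+K\eps_n.$$
So $\sum k_jh_j\mapsto\sum k_jg_j$ is a well-defined isometric homomorphism on a dense subgroup of $H$. It extends to an isometric homomorphism $\iota:(H,\|\cdot\|)\to\Ab$.

The points $x_{i,n}\in X$, defined as before for all large $n$, satisfy $d(x_{i,n},x_{i,n+1})\leq\eps_n+\eps_{n+1}$. Hence they converge to some $x_i$. Moreover,
$$0\leq d(x_{i,n},b_n\cdot x_{j,n})-d(y_i,h\cdot y_j)\leq(K+2)\eps_n.$$
By the continuity of the action, $d(x_i,\iota(h)\cdot x_j)=d(y_i,h\cdot y_j)$. As after \eqref{eq_limit}, the map $y_i\mapsto x_i$ extends to an isometric embedding $\phi:Y\to X$ which is equivariant for a dense subgroup of $H$. Both actions are continuous, so $\phi$ is equivariant for $H$. We conclude by Fact \ref{fact_KU}.
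\end{proof}

\begin{remark}
If $Y$ is a single point, then $\|\cdot\|=\|\cdot\|_0$. So $(\Ab,\nu)$ contains an isometric copy of every separable abelian group with an invariant metric. In this way the universality theorems of \cite{Sh} and \cite{Do2} appear as the case of trivial actions.
\end{remark}

\section{Non-universality results}
We now write groups multiplicatively, with $[g,h]=g^{-1}h^{-1}gh$ and with lower central series $\Gamma=\gamma_1(\Gamma)\geq\gamma_2(\Gamma)\geq\dots$. Let $\Gamma$ have class at most $c$, and let $g\in\gamma_{c-1}(\Gamma)$ and $h\in\Gamma$. Then $[g,h]$ is central, so $g^ah^b=h^bg^a[g,h]^{ab}$. Consequently, for all integers $M,N$,
\begin{gather}
[g^N,h]=[g,h^N],\label{eq_transfer}\\
g^{N-1}h^{-M}g\,h^{M-1}g^{-N}h=[g,h]^{M-N}.\label{eq_six}
\end{gather}
Identity \eqref{eq_transfer} is a classical obstacle to amalgamating nilpotent groups. For universality and amalgamation among abstract countable nilpotent groups, see \cite{SW,Ma}. We use the fact that each $N$ gives a separate obstacle, while the number of group elements involved stays bounded.

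\begin{proof}[Proof of Theorem \ref{thm_nilaction}]
Partition the positive integers into two infinite sets $P$ and $Q$. Let $V$ be the direct sum of cyclic groups with the following generators:
\begin{itemize}
\item $e_{k,i}$ of order $p^{k+1}$, for $k\in P$ and $1\leq i\leq c-1$;
\item $z_{k,l}$ of order $p^{\min\{k,l\}+1}$, for $k\in P$ and $l\in Q$.
\end{itemize}
For $k\in P$, let $t_k$ be the automorphism of $V$ that adds $e_{k,i+1}$ to $e_{k,i}$ for each $i<c-1$. For $l\in Q$, let $h_l$ be the automorphism that adds $z_{k,l}$ to $e_{k,c-1}$ for each $k\in P$. Both fix all other generators. Let $G_P=V\rtimes\langle t_k,h_l:k\in P,\ l\in Q\rangle$.

Let $Z$ be generated by all $z_{k,l}$, and let $V_i$ be generated by $Z$ and the $e_{k,j}$ with $j\geq i$. Our automorphisms act trivially on the factors of the series $V=V_1\geq\dots\geq V_c=Z\geq0$. Hence $G_P$ has class at most $c$. It is generated by elements of $p$-power order, so it is a countable locally finite $p$-group.

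Put $g_k=e_{k,c-1}$. Repeated commutation of $e_{k,1}$ with $t_k$ shows that $g_k\in\gamma_{c-1}(G_P)$. The commutator $[g_k,h_l]$ generates $\langle z_{k,l}\rangle$. Modulo $Z$, the group generated by all $g_k$ and $h_l$ is the direct sum of the cyclic groups $\langle g_k\rangle$ and $\langle h_l\rangle$. Their orders are $p^{k+1}$ and $p^{l+1}$, the latter because $P$ is infinite.

Let $N_k=1+p^k$. With $k$ ranging over $P$ and $l$ over $Q$, put
\begin{align*}
S_1&=\{g_k^{N_k-1}\},& S_3&=\{g_k\},& S_5&=\{g_k^{-N_k}\},\\
S_2&=\{h_l^{-N_l}\},& S_4&=\{h_l^{N_l-1}\},& S_6&=\{h_l\}.
\end{align*}
We claim that $1\notin S_1S_2\cdots S_6$. Suppose that $s_1\cdots s_6=1$ with $s_j\in S_j$. None of $N_k-1$, $1$, $N_k$ is divisible by $p^{k+1}$. Computing modulo $Z$, we see that no index can occur exactly once. So $s_1,s_3,s_5$ share an index $k\in P$, and $s_2,s_4,s_6$ share an index $l\in Q$. By \eqref{eq_six}, the product is $[g_k,h_l]^{p^l-p^k}$. This is nontrivial because $k\neq l$, and the claim follows.

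Define a graph on $Y_P=G_P\times\{0,\dots,6\}$ by joining $(a,j-1)$ to $(as,j)$ for $a\in G_P$ and $s\in S_j$. Give $Y_P$ the graph metric truncated at $7$. The group $G_P$ acts on it by left multiplication. The points $y_j=(1,j)$ satisfy $d(y_{j-1},s\cdot y_j)=1$ for $s\in S_j$. A path of length at most six from $y_0$ to $y_6$ must increase the second coordinate at each step. By the claim there is no such path, so $d(y_0,y_6)=7$.

Suppose that all the actions $G_P\curvearrowright Y_P$ are subactions of $\Gamma\curvearrowright X$, where $\Gamma$ has class at most $c$ and $X$ is separable. Let $x^P_j\in X$ be the image of $y_j\in Y_P$. There are uncountably many $P$, so there are $P\neq P'$ with $d(x^P_j,x^{P'}_j)<1/6$ for all $j$. We may assume that there is $k\in P\setminus P'$. Take $g=g_k$ from the copy of $G_P$ and $h=h_k$ from the copy of $G_{P'}$. Let $s_1,\dots,s_6$ be the six factors in \eqref{eq_six} for $M=N=N_k$. Then $s_1\cdots s_6=1$ in $\Gamma$. The distance $d(x^P_{j-1},s_j\cdot x^P_j)$ equals $1$ for odd $j$, and it is less than $4/3$ for even $j$. Therefore
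$$7=d(x_0^P,s_1\cdots s_6\cdot x_6^P)\leq\sum_{j=1}^6 d(x^P_{j-1},s_j\cdot x^P_j)<7,$$
which is absurd.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_nilgroup}]
Now let $N_k=2^{k^2}$ for $k\geq0$, and let $P$ be a set of positive integers. Let $A_P\leq\Rat$ be generated by the numbers $1/N_k$ with $k\in P\cup\{0\}$. Give it the largest seminorm with $\|1/N_k\|\leq2^{-k}$ for these $k$. Let $B_P$ be $\Int$ with the largest seminorm such that $\|N_l\|\leq2^{-l}$ for all $l\geq0$ outside $P$. We claim that
\begin{equation}\label{eq_pairing}
\mathrm{dist}(ab,2\Int)\leq\|a\|\,\|b\|\qquad(a\in A_P,\ b\in B_P).
\end{equation}
By bilinearity, it suffices to check that $\mathrm{dist}(N_l/N_k,2\Int)\leq2^{-k-l}$ for the generators. If $l>k$, then $N_l/N_k$ is an even integer. If $l<k$, then $N_l/N_k=2^{-(k-l)(k+l)}$. The only remaining case is $k=l=0$, which is clear.

Consider the group of $(c+1)\times(c+1)$ matrices
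$$\begin{pmatrix}1&\beta&z\\0&U&\alpha\\0&0&1\end{pmatrix},\qquad \alpha\in A_P^{c-1},\quad\beta\in B_P^{c-1},\quad z\in\Rea/2\Int,$$
where $U$ is an upper unitriangular integer matrix of size $c-1$. It is a central quotient of a group of real unitriangular matrices, so it has class at most $c$. Give it the product topology, with the coordinate $U$ discrete. By \eqref{eq_pairing}, the group operations are continuous. The quotient by the closure of the identity is a second countable group. Let $G_P$ be its completion in the two-sided uniformity. This is a Polish group of class at most $c$.

For $a\in A_P$, let $g_P(a)\in G_P$ be given by the elementary matrix with $a$ in position $(2,c+1)$. It is an iterated commutator of $c-1$ elementary matrices, with entries in positions $(2,3),\dots,(c,c+1)$. So $g_P(a)\in\gamma_{c-1}(G_P)$. Let $h_P$ be given by the elementary matrix with $1$ in position $(1,2)$. Then $[g_P(1),h_P]\neq1$, because its $z$-coordinate is $1\in\Rea/2\Int$. Furthermore, $g_P(1/N_k)\to1$ as $k\to\infty$ in $P$, and $h_P^{N_k}\to1$ as $k\to\infty$ outside $P$.

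Suppose that all $G_P$ are topological subgroups of a second countable group $\Gamma$ of class at most $c$. Let $P$ range over an uncountable almost disjoint family of infinite sets. For $P\neq P'$ and $k\in P\setminus P'$, identity \eqref{eq_transfer} gives
$$[g_P(1),h_{P'}]=[g_P(1/N_k)^{N_k},h_{P'}]=[g_P(1/N_k),h_{P'}^{N_k}].$$
The right side tends to $1$ as $k\to\infty$ in the infinite set $P\setminus P'$. So $g_P(1)$ commutes with $h_{P'}$. Thus the open set $\{x\in\Gamma:[g_P(1),x]\neq1\}$ contains $h_P$ and no $h_{P'}$ with $P'\neq P$. The elements $h_P$ therefore form an uncountable discrete subspace of $\Gamma$, contradicting second countability.
\end{proof}

\section{Open problems}
The proofs in Section 2 add up the labels of a derivation in arbitrary order, and those in Section 3 depend on \eqref{eq_transfer}. Neither method applies to solvable groups.

\begin{question}
Let $d\geq2$. Is there a universal Polish solvable group of derived length $d$? Is there a universal action for this class?
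\end{question}

The embeddings in Theorem \ref{thm_Polish} preserve only the metric, so the linear problem remains open.

\begin{question}
Is there a strongly continuous representation of an abelian Polish group by linear isometries of a separable Banach space which contains all such representations, linearly and isometrically?
\end{question}

\end{document}
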